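\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Three Families and Their Mass Hierarchy\\
in Lifshitz Type Gauge Theory\\
without Flavor Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We construct a five-dimensional Lifshitz type extension of the standard model which contains a single family and has neither a flavor symmetry nor an extra scalar field.
For $z=3$, the largest dynamical exponent with finitely many power-counting renormalizable operators, a chiral boundary condition leaves exactly three massless families.
When the Higgs mode is narrow, their tree-level Yukawa matrices take the Froggatt-Nielsen form, with exponents fixed by the zero-mode equation instead of by charges.
We prove that the renormalizable couplings generically correspond one to one to the coefficients of this texture.
Realistic masses, mixings and CP violation are then obtained with one Higgs doublet and no right-handed neutrinos.
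\end{abstract}

The standard model (SM) explains neither why there are three families nor why their masses differ so widely.
The Froggatt-Nielsen (FN) mechanism\cite{FN} expresses the Yukawa couplings as powers of a small parameter.
Its renormalizable realizations and their recent relatives\cite{clock,STZ,AFHM} employ chains of heavy fermions,
and both the number of families and the powers are put in through the field content and its symmetries.

Kaneta and Kawamura pointed out that the heavy fermions can be avoided in a Lifshitz type theory,
where time and space scale differently above a scale $M_\ell$ and the operators $\Phi^m\bar\Psi H\Psi$ become renormalizable.\cite{KK}\footnote{
For power counting in such theories, see Refs.~\cite{Horava,Anselmi1}. It was applied to five-dimensional QED in Ref.~\cite{IS}.}
Their example has two extra dimensions and $\langle\phi\rangle/M_\ell\sim1/\lambda$, with $\lambda\simeq0.23$.
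It assumes three families, a $U(1)$ symmetry with fifteen fermion charges, and a common factor $\lambda^7$ in the couplings.
It also leaves out the operators $\Phi^m(\Phi^\dagger\Phi)^k\bar\Psi H\Psi$, which are $U(1)$ invariant and renormalizable for $m+2k\le7$.
With couplings of the same size, these contribute $\lambda^{7-m-2k}$, and every Yukawa entry becomes of order $1$ or $\lambda$.
Thus a further principle, such as supersymmetry, is needed to keep the hierarchy.

In this letter, we obtain the hierarchy from renormalizable interactions without any of these ingredients.
We start from one family on a five-dimensional interval, keep every renormalizable Yukawa operator, and establish three results.
\begin{itemize}
\item[(i)] There are exactly three massless families, separated from all other fermion modes by a gap.
\item[(ii)] A multiplet whose zero modes vary slowly across the Higgs profile behaves as if it had FN charges $(0,1,2)$, whatever the detailed values of its parameters.
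\item[(iii)] Each Yukawa matrix depends on nine independent renormalizable couplings, and these generically parametrize all matrices with this texture.
\end{itemize}
As in Ref.~\cite{KK}, ``renormalizable'' refers to power counting, and the Yukawa matrices are computed at tree level.

The mechanism can be stated briefly.
With dynamical exponent $z=3$, the zero-mode equation is an ordinary differential equation of third order.
Its three solutions can always be chosen to behave as $1$, $y$ and $y^2$ near the end $y=0$.
A Higgs mode confined to a fraction $\epsilon$ of the interval sees them with strengths $1$, $\epsilon$ and $\epsilon^2$.

Both halves of this idea have precedents.
Kaplan and Sun obtained three families from a cubic dispersion relation in a fifth dimension.\cite{KS}
Their continuum model is non-renormalizable and is defined on a half-line.
It sets derivative Yukawa couplings to zero, uses a second Higgs doublet for CP violation, and reproduces the masses by a numerical fit.
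For a finite version they turned to a lattice of two joined circles, since the discretized orbifold of one circle cannot give three families.
Libanov and Troitsky derived a hierarchy from zero modes behaving as $1,r,r^2$ inside a narrow Higgs profile.\cite{LT}
They used a vortex of winding number three in a non-renormalizable six-dimensional theory,
where mixing requires a further scalar and explicit breaking of a $U(1)$.\footnote{
Monomial profiles also underlie the hierarchy of Ref.~\cite{HV}.
Three families from one bulk field have been obtained with point interactions.\cite{point}
Higher derivatives along the fifth dimension alone preserve four-dimensional Lorentz invariance but do not give renormalizability.\cite{HLV}}
What we add is a renormalizable theory on an ordinary interval in which power counting itself bounds the order of the equation by three,
the exponents need no symmetry or topological defect, and the completeness property (iii) holds.

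First, we specify the pattern to be explained.
At high energies the SM Yukawa couplings are roughly\cite{XZZ} $y_t\simeq0.5$, $y_b\simeq0.007$ and $y_\tau\simeq0.01$, with
\begin{align}
&\frac{(m_c,m_u)}{m_t}\simeq(3\times10^{-3},\,7\times10^{-6}),\qquad
\frac{(m_s,m_d)}{m_b}\simeq(0.02,\,10^{-3}),\nonumber\\
&\frac{(m_\mu,m_e)}{m_\tau}\simeq(0.06,\,3\times10^{-4}),\qquad
(|V_{us}|,|V_{cb}|,|V_{ub}|)\simeq(0.225,\,0.045,\,0.004).
\label{data}
\end{align}
A well-known approximate description\cite{BB,HM} is
\begin{align}
&m_t:m_c:m_u\sim1:\epsilon^2:\epsilon^4,\qquad
m_b:m_s:m_d\sim m_\tau:m_\mu:m_e\sim1:\epsilon:\epsilon^2,\nonumber\\
&|V_{us}|\sim|V_{cb}|\sim\epsilon,\qquad |V_{ub}|\sim\epsilon^2,
\label{target}
\end{align}
with $\epsilon$ of a few percent and no hierarchy in the neutrino mass matrix.
We shall derive (\ref{target}) and then compare the coefficients with (\ref{data}).
Family indices $a,b=0,1,2$ run from the heaviest family to the lightest.

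Next we set up the theory.
Space is $\bm R^3\times[0,L]$ with coordinates $(x^i,y)$, and $[x^i]=[y]=-1$, $[t]=-z$.
The dimensions of a fermion, of the Higgs doublet and of a gauge coupling are
\begin{equation}
[\Psi]=2,\qquad [H]=\frac{4-z}{2},\qquad [g^2]=z-2 .
\end{equation}
Renormalizable gauge interactions require $z\ge2$, and the list of renormalizable operators is finite only for $z<4$.
A renormalizable fermion bilinear contains at most $z$ spatial derivatives.
Hence one bulk field can have at most three zero modes of a given chirality.
We take $z=3$. An operator is then renormalizable if its dimension is at most $7$ in the bulk, or at most $6$ on a boundary.\footnote{
For counterterms on boundaries, see Ref.~\cite{Symanzik}.}

We impose the SM gauge symmetry, rotations and translations of $\bm R^3$, and four-dimensional CPT.
Bulk couplings do not depend on $y$, and no rotation mixes $y$ with $x^i$.
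Gauge transformations are unrestricted at the ends, so the $y$ components of the gauge fields can be gauged away.
We take the gauge energy to be positive, with massless modes constant in $y$.

For each of the five representations $X=q,u^c,d^c,l,e^c$ we introduce \emph{one} Dirac field,
with left-handed part $\chi_X$ and right-handed part $\eta_X$.
Suppressing the label $X$, its action is
\begin{align}
&\int dt\,d^3x\,dy\,\Big[\,i\chi^\dagger D_t\chi+i\eta^\dagger D_t\eta+\chi^\dagger K\chi-\eta^\dagger K\eta
-(\eta^\dagger A\chi+\mbox{h.c.})+\cdots\Big],\label{S}\\
&K=M_\ell^2\,\Pi+\xi\,\Pi^3,\qquad \Pi=-i\sigma^iD_i,\qquad
A=\zeta\prod_{r=0}^2(D_y-s_r).\label{A}
\end{align}
Here $\xi,\zeta>0$, and the roots $s_r$ are arbitrary complex numbers.
We impose
\begin{equation}
\eta=D_y\eta=D_y^2\eta=0\qquad\mbox{at } y=0,L,
\label{bc}
\end{equation}
with no independent condition on $\chi$.
This differs from an orbifold projection, which would set $\eta$, $D_y^2\eta$ and $D_y\chi$ to zero.

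At zero three-momentum, (\ref{S}) is the most general renormalizable bilinear.
Indeed, $\chi^\dagger D_y^n\chi$ and $\eta^\dagger D_y^n\eta$ are CPT odd, and gauge invariance forbids Majorana terms and mixing between different $X$.
Renormalizable boundary terms containing $\eta$ vanish by (\ref{bc}), and the boundary term $\chi^\dagger D_t\chi$ has dimension $7$.
The remaining bilinears contain $D_i$. They do not affect the zero modes, and we treat them later as perturbations.

We can now prove (i):
{\it for all $s_r$, each bulk field has exactly three left-handed zero modes and no right-handed one, and every other mode has energy at least $\zeta(\pi/L)^3$.}
The free Hamiltonian satisfies
\begin{equation}
\mathcal H=\begin{pmatrix}-K&A^\dagger\\ A&K\end{pmatrix},\qquad
\mathcal H^2=K^2+\begin{pmatrix}A^\dagger A&0\\0&AA^\dagger\end{pmatrix}.
\label{H}
\end{equation}
The adjoint of a third-order operator without boundary conditions acts precisely on functions obeying (\ref{bc}), so $\mathcal H$ is self-adjoint.
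The equation $A\chi=0$ has three independent solutions, all normalizable.
For a function $f$ vanishing at both ends,
\begin{equation}
\|(\partial_y+s^*)f\|^2=\|(\partial_y-i\,{\rm Im}\,s)f\|^2+({\rm Re}\,s)^2\|f\|^2\ge\frac{\pi^2}{L^2}\|f\|^2 .
\end{equation}
The cross term is a total derivative, and the last step is Wirtinger's inequality for $e^{-iy\,{\rm Im}\,s}f$.
By (\ref{bc}), this can be applied in turn to the three factors of $A^\dagger=-\zeta\prod_r(\partial_y+s_r^*)$, which gives
\begin{equation}
\|A^\dagger\eta\|\ge\zeta(\pi/L)^3\|\eta\| .
\end{equation}
Since $A^\dagger A$ and $AA^\dagger$ have the same nonzero eigenvalues, (i) follows.
In particular, there are no exponentially light mirror families.\footnote{
By (\ref{H}), the Euclidean propagator is $-(ik_0+\mathcal H)(k_0^2+\mathcal H^2)^{-1}$ with $k_0^2+\mathcal H^2\ge k_0^2+\xi^2|\bm k|^6$.
The condition (\ref{bc}) contains no scale, so the propagator has the ultraviolet scaling assumed in the power counting.}

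The Higgs field obeys an equation of sixth order in $y$.
If its bulk energy is positive and governed by $M_\ell$, three of the six characteristic roots give decaying solutions.
A light mode bound to $y=0$ therefore has the generic profile $\sqrt{M_\ell}\,h(w)$, where
\begin{equation}
w=M_\ell y,\qquad h(w)=\sum_{r=0}^2c_re^{-\beta_rw},\qquad {\rm Re}\,\beta_r>0,\qquad\int_0^\infty|h|^2dw=1 .
\label{h}
\end{equation}
Conversely, any such $h$ with $h(0)\ne0$ is the only zero mode of the energy
\begin{equation}
\int_0^Ldy\,\Big|\prod_r(D_y+M_\ell\beta_r)H\Big|^2
+\sum_{j=1}^2M_\ell^{5-2j}\Big|D_y^jH-M_\ell^j\frac{h^{(j)}(0)}{h(0)}H\Big|^2_{y=0},
\label{Q}
\end{equation}
all of whose terms are renormalizable.\footnote{
The other modes have energies of order $M_\ell^3$ or more.
Write $H=H_0+H_1$, where the product in (\ref{Q}) annihilates $H_0$, and $H_1=H_1'=H_1''=0$ at $y=0$.
For $f(0)=0$ one has ${\rm Re}\langle f,(\partial_y+M_\ell\beta)f\rangle\ge M_\ell\,{\rm Re}\,\beta\,\|f\|^2$.
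Hence the first term of (\ref{Q}) controls $M_\ell^6\|H_1\|^2$, and the second controls the part of $H_0$ orthogonal to $h$.}
Keeping this mode at the weak scale is the usual tuning of the Higgs mass.
Our expansion parameter is its relative width,
\begin{equation}
\epsilon=\frac1{M_\ell L}.
\end{equation}

Now we derive the Yukawa matrices.
For $(X,X')=(q,u^c)$, $(q,d^c)$ and $(e^c,l)$, the renormalizable interactions are
\begin{align}
-\mathcal L_Y={}&\sum_{m+n\le2}\gamma_{mn}M_\ell^{\frac52-m-n}H\,D_y^m\chi_X\,D_y^n\chi_{X'}\nonumber\\
&+\delta(y)\sum_{m+n\le1}\gamma'_{mn}M_\ell^{\frac32-m-n}H\,D_y^m\chi_X\,D_y^n\chi_{X'}+\mbox{h.c.}
\label{LY}
\end{align}
Each sector has its own dimensionless $\gamma$ and $\gamma'$, and $H$ is conjugated in the last two sectors.
No other operator matters.
Bulk derivatives on $H$ can be integrated by parts, and the boundary operator $(D_yH)\chi_X\chi_{X'}$ only shifts $\gamma'_{00}$.
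Operators with $\eta$, $D_i$ or more Higgs fields do not contribute to the tree-level Yukawa couplings of the zero modes.
Operators at $y=L$ contribute terms exponentially small in $1/\epsilon$, and we drop such terms throughout.

Write the orthonormal zero modes as $L^{-1/2}\varphi^X_a(w)$.
With $x^0=M_\ell^2t$, the canonical four-dimensional Higgs field appears in $H$ with the coefficient $M_\ell^{-1/2}h(w)$.
Integrating over $y$, we find
\begin{align}
Y_{ab}&=\epsilon\,\mathcal B(\varphi_a^X,\varphi_b^{X'}),\nonumber\\
\mathcal B(\varphi,\tilde\varphi)&=\sum_{m+n\le2}\gamma_{mn}\int dw\,h\,\varphi^{(m)}\tilde\varphi^{(n)}
+h(0)\sum_{m+n\le1}\gamma'_{mn}\,\varphi^{(m)}(0)\tilde\varphi^{(n)}(0).
\label{B}
\end{align}
The theory has two scales, $1/L$ and $M_\ell$, and we consider two corresponding types of multiplet.
All dimensionless parameters are held fixed as $\epsilon\to0$.

We call a multiplet \emph{smooth} if $s_r=\sigma_r/L$, with arbitrary complex $\sigma_r$.
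Its zero modes solve an $\epsilon$-independent equation in $\bar y=y/L$, and their value and first two derivatives at $\bar y=0$ can be prescribed freely.
Orthonormalizing them, beginning with the solution that vanishes fastest, gives
\begin{equation}
p_a(\bar y)=T_a\frac{\bar y^a}{a!}+O(\bar y^{a+1}),\qquad T_a>0 .
\end{equation}
Therefore
\begin{equation}
\varphi_a(w)=F_a\big[e_a(w)+O(\epsilon)\big],\qquad F_a=T_a\epsilon^a,\qquad e_a=\frac{w^a}{a!}.
\label{smooth}
\end{equation}
The parameters $\sigma_r$ change the $T_a$, but they cannot change the exponents.

We call a multiplet \emph{oscillating} if $s_r=iM_\ell\omega_r+\kappa_r/L$, with real $\kappa_r$ and distinct real $\omega_r$.
The simplest case is $A\propto\partial_y^3+M_\ell^2\partial_y$.
The normalized exponentials $e^{s_ry}$ have mutual overlaps $O(\epsilon)$, as direct integration shows.
The first relation in (\ref{smooth}) then holds with
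\begin{equation}
F_a=\Big(\frac{2\kappa_a}{e^{2\kappa_a}-1}\Big)^{1/2},\qquad e_a=e^{i\omega_aw}.
\label{osc}
\end{equation}

For both types, Taylor's theorem bounds the remainder in the bracket and its first two derivatives by a constant times $\epsilon(1+w)^3$ on $0\le w\le1/\epsilon$.
Because $h$ decays exponentially, these bounds can be integrated in (\ref{B}).
This proves (ii):
\begin{equation}
Y_{ab}=\epsilon\,F^X_aF^{X'}_b\big[C_{ab}+O(\epsilon)\big],\qquad C_{ab}=\mathcal B(e^X_a,e^{X'}_b),
\label{Y}
\end{equation}
where the integrals in $C$ extend over $0\le w<\infty$, so that $C$ does not depend on $\epsilon$.

Since the three families descend from one field, one might expect relations among the $C_{ab}$ which spoil the spectrum or remove CP violation.
Result (iii) excludes this. Define
\begin{equation}
\nu_k=\int_0^\infty dw\,h(w)\frac{w^k}{k!},\qquad \Delta_n=\det(\nu_{i+j})_{0\le i,j<n}.
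\end{equation}
{\it For two smooth multiplets, the linear map from the nine couplings $(\gamma,\gamma')$ to the nine entries of $C$ is invertible if and only if}
\begin{equation}
h(0)\,\Delta_1\Delta_2\Delta_3\ne0 .
\label{cond}
\end{equation}

To see this, let $\varphi$ and $\tilde\varphi$ be polynomials of degree at most two, and put
$P=\varphi\tilde\varphi$ and $W=\varphi'\tilde\varphi-\varphi\tilde\varphi'$.
The condition $h(0)\neq0$ is clearly necessary.
Given it, the nine forms in (\ref{B}) can be recombined into three antisymmetric and six symmetric ones:
\begin{align}
&W(0),\quad\int hW,\quad\int hW';\label{anti}\\
&P(0),\quad P'(0),\quad\int hP,\quad\int hP',\quad\int hP'',\quad\int h\varphi'\tilde\varphi'.\label{sym}
\end{align}
The map $W$ identifies the antisymmetric tensors with the polynomials of degree at most two.
The map $P$ sends the symmetric tensors onto the polynomials of degree at most four, and its kernel is spanned by
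\begin{equation}
\Theta=w\otimes w-\tfrac12(1\otimes w^2+w^2\otimes1).
\end{equation}
Only the last form in (\ref{sym}) can be nonzero on $\Theta$, and its value there is $\nu_0=\Delta_1$.
The boundary forms fix the constant term of $W$ and the two lowest terms of $P$.
On $W=w,\,w^2/2$ and on $P=w^2/2,\,w^3/6,\,w^4/24$, the remaining forms give the matrices
\begin{equation}
\begin{pmatrix}\nu_1&\nu_2\\ \nu_0&\nu_1\end{pmatrix},\qquad
\begin{pmatrix}\nu_2&\nu_3&\nu_4\\ \nu_1&\nu_2&\nu_3\\ \nu_0&\nu_1&\nu_2\end{pmatrix}.
\end{equation}
Their determinants are $-\Delta_2$ and $-\Delta_3$, which proves the statement.

For the profile (\ref{h}) we have $\nu_k=\sum_rc_r\beta_r^{-k-1}$, and the Cauchy-Binet formula gives
\begin{equation}
\Delta_n=\sum_{|S|=n}\ \prod_{r\in S}\frac{c_r}{\beta_r}\prod_{\substack{r,r'\in S\\ r<r'}}\Big(\frac1{\beta_r}-\frac1{\beta_{r'}}\Big)^2 ,
\label{CB}
\end{equation}
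where $S$ runs over subsets of the exponentials.
This is positive when the $c_r$ are positive and the $\beta_r$ are positive and distinct.
Being a rational function of the parameters, it is therefore generically nonzero.
Notice that $\Delta_3\ne0$ requires three exponentials, exactly the number that $z=3$ supplies.
A relativistic Higgs mode, with a single exponential, would give $\Delta_2=\Delta_3=0$.

The result extends to oscillating multiplets.
Replace the $e^{i\omega_aw}$ by the equivalent basis of solutions of $\prod_r(\partial_w-i\omega_r)e=0$ with $e_a^{(b)}(0)=\delta_{ab}$.
This basis is analytic in the $\omega_r$ and reduces to $w^a/a!$ at $\omega_r=0$.
Under (\ref{cond}), the determinant of the map is thus analytic for real $\omega_r$ and nonzero at the origin, so it is nonzero for generic $\omega_r$.
Invertibility also survives the $O(\epsilon)$ terms in (\ref{Y}) when $\epsilon$ is small.
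Hence {\it every matrix $Y_{ab}=\epsilon F_a^XF_b^{X'}\tilde C_{ab}$ with bounded $\tilde C$ is produced by renormalizable couplings which stay bounded as $\epsilon\to0$.}

Let $q$, $u^c$ and $e^c$ be smooth, and let $d^c$ and $l$ be oscillating.
This is the division of a family into the $\bm{10}$ and $\bar{\bm5}$ of $SU(5)$.
Up to overall factors, (\ref{Y}) becomes
\begin{equation}
Y^{u}=E\hat C^{u}E,\qquad Y^{d}=E\hat C^{d},\qquad Y^{e}=E\hat C^{e},\qquad E={\rm diag}(1,\epsilon,\epsilon^2),
\label{texture}
\end{equation}
where the $\hat C$ have finite limits.
By (iii), the leading principal minors of these limits are generically nonzero.
The product of the $k$ largest singular values of $Y$ is the operator norm of $\wedge^kY$, the matrix of its $k\times k$ minors.
For $k=1,2,3$ this norm is of order $1,\epsilon^2,\epsilon^6$ for $Y^u$, and of order $1,\epsilon,\epsilon^3$ for $Y^d$ and $Y^e$.
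The mass ratios in (\ref{target}) follow.

For the mixing, let $\bm u_a$ be the left singular vectors of $Y^u$ or $Y^d$.
Each component of the leading left singular vector of a matrix is bounded by the norm of the corresponding row divided by the norm of the matrix.
Applied to $Y$, this gives $\bm u_0=O(1,\epsilon,\epsilon^2)$.
Applied to $\wedge^2Y$, whose leading vector $\bm u_0\wedge\bm u_1$ is dual to $\bm u_2^*$, it gives $\bm u_2=O(\epsilon^2,\epsilon,1)$.
Their cross product then gives $\bm u_1=O(\epsilon,1,\epsilon)$.
The Kobayashi-Maskawa matrix is built from inner products of these vectors, so
\begin{equation}
|(V_{\rm KM})_{ab}|=O(\epsilon^{|a-b|}).
\label{V}
\end{equation}
Conversely, take any unitary $V$ obeying (\ref{V}), with any phase.
A diagonal $Y^u$ and $Y^d\propto V^*E$ have the form (\ref{texture}), and by (iii) they are realized.
Thus the orders in (\ref{V}) are attained, and one Higgs doublet suffices for CP violation.

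Next we give an example, at leading order in $\epsilon$.
For the three smooth multiplets take simply $A=\zeta\partial_y^3$. Then
\begin{equation}
p_0=3-12\bar y+10\bar y^2,\qquad p_1=\sqrt3\,\bar y(4-5\bar y),\qquad p_2=\sqrt5\,\bar y^2,
\end{equation}
and $F=(3,\,4\sqrt3\,\epsilon,\,2\sqrt5\,\epsilon^2)$.
For $\epsilon=1/30$ this is $3\times(1,\,0.077,\,0.00166)$.
For $d^c$ and $l$ take $\omega_r=(0,1,-1)$ and $\kappa_r=4$, so that $F_a=0.052$.
The values (\ref{data}) correspond to
\begin{align}
&C^u\simeq1.7\,{\rm diag}(1,\,0.5,\,2.5),\qquad C^e\simeq1.9\,{\rm diag}(1,\,0.8,\,0.2),\nonumber\\
&|C^d|\simeq1.35\begin{pmatrix}1&0&0\\0.6&0.25&0\\2.4&2.7&0.6\end{pmatrix},
\label{fit}
\end{align}
where the zeros are a convenient choice.
Masses spanning more than five orders of magnitude are described by coefficients between about $0.3$ and $4$.
The least natural feature is the Cabibbo angle, which needs the ratio $2.7/0.25$.

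The underlying couplings need not be large either. Take
\begin{equation}
h=2e^{-w}-\frac2{\sqrt3}\,e^{-w/2}\sin\frac{\sqrt3w}2 ,
\end{equation}
leaving out the normalization factor $\sqrt{6/7}$.
Then $h(0)=2$, $(\nu_0,\dots,\nu_4)=(1,1,2,3,3)$ and $(\Delta_1,\Delta_2,\Delta_3)=(1,1,-2)$.
The matrix ${\rm diag}(1,\frac12,\frac52)$ in $C^u$ is produced by the symmetric couplings
\begin{equation}
(\gamma_{00},\gamma_{10},\gamma_{20},\gamma_{11};\gamma'_{00},\gamma'_{10})
=\Big(-\frac18,\,-\frac1{24},\,\frac7{24},\,\frac{13}{12};\ \frac9{16},\,\frac1{12}\Big).
\end{equation}
The maps for the down and charged-lepton sectors are invertible as well.\footnote{
Let $\hat h(s)=\int he^{sw}dw=2/(1-s)-1/(1-s+s^2)$.
Then $(\hat h,\hat h',\hat h''/2)$ equals $(1,1,2)$ at $s=0$ and $(1,\,1\mp i,\,\frac52(1\mp i))$ at $s=\pm i$.
With $\delta_a=(C_{a1}+C_{a2})/2-C_{a0}$ and $I_a=(C_{a1}-C_{a2})/2i$, (\ref{B}) gives
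$\gamma_{02}=-\delta_0$, $\gamma_{01}=\delta_1-\delta_0$ and $\gamma_{00}=\frac23(\delta_2-I_1-2\delta_0)-\delta_1$.
Next $I_1$, $I_2$ and $C_{20}$ determine $\gamma_{11}$, $\gamma_{10}$ and $\gamma_{20}$ in turn, and $C_{00}$, $I_0$ and $C_{10}$ determine the three $\gamma'$.}

We now turn to neutrinos.
As in Refs.~\cite{Anselmi2,KK}, Majorana masses come from renormalizable operators.
Here they are $(HD_y^m\chi_l)(HD_y^n\chi_l)$, of dimension $5+m+n$, with $m+n\le2$ in the bulk and $m+n\le1$ on the boundary.
They give the six forms (\ref{sym}) with $h$ replaced by $h^2$, and so
\begin{equation}
(M_\nu)_{ab}=\frac{\epsilon v^2}{M_\ell}F^l_aF^l_b\big[C^\nu_{ab}+O(\epsilon)\big],\qquad v=246~{\rm GeV}.
\label{Mnu}
\end{equation}
Operators with derivatives on $H$ only add to $C^\nu$.
Since $h^2$ is again a sum of exponentials, (\ref{CB}) and the argument following it apply.
Thus $C^\nu$ generically ranges over all complex symmetric matrices.
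The factors $F^l_a$ contain no power of $\epsilon$, so neutrino mass ratios and lepton mixing angles are unsuppressed.
For $C^\nu\sim1$, a mass of $0.05$~eV corresponds to $M_\ell\sim4\times10^{13}(F^l)^2$~GeV at $\epsilon=1/30$.
Baryon number violation requires four fermions, and hence dimension at least $8$. It is absent from the renormalizable action.

Finally, we consider Lorentz invariance and loop effects.
By (\ref{H}), all fermion zero modes have the same limiting speed at tree level.
Loops spoil this, and a tuning is required, as in other Lifshitz type theories.\cite{KK,IRS}
We must check that the tuning is possible, because one bulk field now carries a Hermitian $3\times3$ matrix of speeds.

The operators $(D_y^m\chi)^\dagger\Pi D_y^n\chi$ are renormalizable for $m+n\le2$ in the bulk and for $m+n\le1$ at either end.
At $s_r=0$ they provide nine forms on the quadratic polynomials:
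$P$, $P'$ and $iW$ at each end, together with $\int P$, $i\int W$ and $\int\varphi'\tilde\varphi'$.
A quartic $P$ annihilated by the boundary forms is proportional to $y^2(L-y)^2$, and such a quadratic $W$ is proportional to $y(L-y)$.
Both have nonzero integral, and the last form is nonzero on $\Theta$.
The nine forms are therefore independent at $s_r=0$, and by analyticity for generic $s_r$.
Hence {\it any small correction to the matrix of speeds can be cancelled by renormalizable operators.}
The boson speeds are adjusted through the coefficients of $F_{ij}^2$ and $|D_iH|^2$.

No symmetry protects the light families, so one may also ask whether Kaluza-Klein gauge bosons transmit the top mass to them.
Here we have only a scaling estimate, which assumes that gauge bosons propagate along $y$ and $x^i$ with comparable speeds.
A loop in which smooth fermions reach a distance $d$ from the Higgs mode, with $1/M_\ell\lesssim d\lesssim L$, has four-momentum $p\sim1/(M_\ell^2d^3)$.
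The $y$-independent part of the gauge propagator is flavor blind, and the rest is of order $g_4^2Ld$, where $g_4$ is the four-dimensional coupling.
This gives
\begin{equation}
\frac{\delta Y^u_{ab}}{Y^u_{00}}\sim\frac{g_4^2Ld\,p^2}{16\pi^2}\Big(\frac dL\Big)^{a+b}
=\frac{g_4^2}{16\pi^2\epsilon}\,\epsilon^{a+b}\,(M_\ell d)^{a+b-5}.
\end{equation}
Since $a+b\le4$, the estimate indicates that the exponents survive.
The prefactor is below $0.1$ in our example, although numerical factors can make the shifts in (\ref{fit}) substantial.

Several matters remain open.
The boundary condition, the ratio $\epsilon$ and the division into smooth and oscillating multiplets are inputs, and no symmetry enforces the assumed sizes of the $s_r$.
We have not given an all-order proof of renormalizability for the gauge theory with boundaries.\footnote{
The massless spectrum is that of the SM and is free of anomalies.
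All five bulk fields obey the same boundary condition, so we expect boundary anomalies to cancel within the family, as they do for relativistic fermions.\cite{ACG}}
Nor have we analyzed astrophysical limits on the cubic term of the dispersion relation.
These may demand a larger $M_\ell$ than (\ref{Mnu}) suggests, a difficulty common to models in which the Lifshitz scale sets the neutrino masses.
Our results for the charged fermions depend on $M_\ell$ only through $\epsilon$.

In conclusion, one five-dimensional family with $z=3$ gives exactly three chiral families on an interval.
For smooth multiplets the FN exponents $(0,1,2)$ are the orders of vanishing of the solutions of a third-order equation,
so no flavor symmetry, charge assignment or extra scalar is needed.
The tree-level hierarchy holds with all renormalizable Yukawa operators present,
and those operators are just numerous enough to produce every set of coefficients, including those of the observed masses and mixings.

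\end{document}
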